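\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\su}{\mathsf u}\newcommand{\sv}{\mathsf v}
\newcommand{\sa}{\mathsf a}\newcommand{\sd}{\mathsf d}
\newcommand{\ta}{\mathtt a}\newcommand{\td}{\mathtt d}
\newcommand{\qd}{\mathfrak D}

\begin{document}

\begin{center}
{\LARGE On the one-site operators with determinant form factors\\[4pt]
in the Bazhanov-Stroganov and chiral Potts models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the $p$-state Bazhanov-Stroganov chain by separation of variables. Grosjean, Maillet and Niccoli wrote the form factors of two operators per site as single determinants, and asked for a formula of the same kind for the Weyl generator $\sv_n$. We determine which one-site operators admit such formulae, meaning that each matrix entry involves at most one separate variable and that, for given spectral data, the parameters of the site enter through a prefactor. For generic chains of length at least five, these operators span a space of dimension exactly $2p-1$ in the $p^2$-dimensional algebra of the site. This space is spanned by the powers of the two known operators, and we give one determinant for every power. It contains no non-scalar function of $\sv_n$. So the formula asked for does not exist in general cyclic representations, even if finite sums of determinants are allowed. On the chiral Potts curves, our determinants give the finite-size matrix elements of all the $p-1$ order parameter operators.
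\end{abstract}

\tableofcontents

\section{Introduction}

In the article \cite{GMN}, Grosjean, Maillet and Niccoli applied Sklyanin's separation of variables (SOV) \cite{Sk} to the form factors of the Bazhanov-Stroganov model \cite{BS}, extending their work on the lattice sine-Gordon model \cite{GMNsG}. Each site of this model carries a pair of $p\times p$ Weyl matrices $\su_n,\sv_n$. Their main formula \cite[Proposition 7.1 and Remark 2]{GMN} concerns the two operators
\[
\phi_\pm=\mathsf B(\mu_\pm)^{-1}\mathsf A(\mu_\pm),
\]
where $\mu_\pm$ are the zeros of the quantum determinant of the first site. The operator $\phi_+$ is proportional to $\su_1^{-1}$, and $\phi_-$ is called $\alpha_{0,1}^{-1}$ in \cite{GMN}. Each form factor of $\phi_\pm$ is one determinant, whose $i$-th row depends only on the $i$-th separate variable. For other local operators the method gives long sums, with coefficients that couple the separate variables. In the present article we find the exact range of the first kind of formula.

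\subsection{Literature summary}

The SOV description of the model was obtained in \cite{GIPS,GN}. It uses the averaged monodromy matrix of Tarasov \cite{Ta}. The locality of $\phi_\pm$ goes back to Oota \cite{Oo}. For $p=2$, SOV leads to the factorized spin form factors of the Ising model \cite{GIPST,GIPS09}.

The order parameters of the chiral Potts model were derived by Baxter under analyticity assumptions \cite{Ba}. Finite-size matrix elements of all powers of the spin are available in the superintegrable case \cite{IPSTG,AP}. There they are factorized, up to a constant for each pair of Onsager sectors which is known for the ground state sectors. For general cyclic representations, \cite{GMN} gives one determinant for $\su_n^{-1}$, and for $\su_n$ in a second separated basis.

Among other models, the closest result we know is the determinant of Piroli and Calabrese for all powers of the Lieb-Liniger field \cite{PC}, obtained by algebraic Bethe ansatz. Local operators of the Toda chain were written in separate variables in \cite{Ko} and in the works quoted there. We do not know of an earlier result showing that a local operator has no SOV determinant formula.

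\subsection{Motivations and main results}

In \cite[Section 8.1]{GMN} it is asked whether $\sv_n$ has a one-determinant formula like that of $\su_n$. The best possible answer would be a basis of the $p^2$ operators of a site, all with such formulae. We prove that no such basis exists, and we find the largest possible substitute.

\begin{itemize}
\item[\textsf{I)}] Each form factor of $\phi_\pm^r$, $1\le r\le p-1$, is one $N\times N$ determinant, where $N$ is the length of the chain (Theorem \ref{T1}).
\item[\textsf{II)}] For generic representations with $N\ge5$, an operator of the first site whose form factors are finite sums of determinants of this kind is a linear combination of $1,\phi_+^r,\phi_-^r$ (Theorem \ref{T2}). In particular $\sv_1$ has no such formula, whatever function of the parameters of the site is used as prefactor.
\end{itemize}

For \textsf{I)} we add one formal separate variable, which allows the exponent $r$ to be lowered to one. The use of the Baxter equation to discard total differences follows Smirnov \cite{Sm}. The commutation relations we need are of the type found in \cite{GKLO,DK}, and we prove them in our notation. For \textsf{II)} we move the separate variables on the spectral curve until two of them lie over the same point on opposite sheets. The special role of these configurations is classical in the theory of hyperelliptic Jacobians \cite{Mu}. There, \textsf{I)} turns $\phi_\pm^{-1}$ into nilpotent matrices, and the classification reduces to one residue computation.

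\subsection{Paper organization}

Section 2 recalls the model and its SOV description. Section 3 introduces isospectral families of representations and computes the norms of the eigenstates along them. Section 4 describes the algebra of one site. Section 5 contains the two theorems and the application to the chiral Potts model. Section 6 states what remains open.

\section{The Bazhanov-Stroganov model}

\subsection{Definitions and first properties}

Let $p\ge3$ be odd, $q$ a primitive $p$-th root of unity, and $N\ge2$. We write
\[
s(z)=z-z^{-1},\qquad g=N-1,\qquad \epsilon=(-1)^g .
\]
The operators $\su_n,\sv_n$ act on the $n$-th factor of $(\mathbb C^p)^{\otimes N}$, with $\su_n\sv_n=q\sv_n\su_n$ and $\su_n^p=\sv_n^p=1$. The Lax operator is
\begin{equation}
\mathsf L_n(\lambda)=\begin{pmatrix}
\lambda\alpha_n\sv_n-\lambda^{-1}\beta_n\sv_n^{-1}&
\su_n(q^{-1/2}\mathbbm a_n\sv_n+q^{1/2}\mathbbm b_n\sv_n^{-1})\\
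\su_n^{-1}(q^{1/2}\mathbbm c_n\sv_n+q^{-1/2}\mathbbm d_n\sv_n^{-1})&
\lambda^{-1}\gamma_n\sv_n-\lambda\delta_n\sv_n^{-1}\end{pmatrix},
\end{equation}
with non-zero parameters satisfying $\alpha_n\gamma_n=\mathbbm a_n\mathbbm c_n$ and $\beta_n\delta_n=\mathbbm b_n\mathbbm d_n$. \emph{Generic} means outside a proper algebraic subset of this $6N$-dimensional parameter space.

The entries of $\mathsf M=\mathsf L_N\cdots\mathsf L_1$ are $\mathsf A,\mathsf B,\mathsf C,\mathsf D$. The transfer matrix $\tau_2=\mathsf A+\mathsf D$ commutes with $\Theta=\prod_n\sv_n$. Put
\[
a_+=\prod_n\alpha_n,\quad a_-=\prod_n(-\beta_n),\quad d_+=\prod_n(-\delta_n),\quad d_-=\prod_n\gamma_n .
\]
On the eigenspace $\mathcal H_\theta=\ker(\Theta-\theta)$, the coefficient of $\lambda^{\pm N}$ in $\tau_2$ is $t_\pm=a_\pm\theta^{\pm1}+d_\pm\theta^{\mp1}$.

The quantum determinant $\qd(\lambda)=\mathsf A(\lambda)\mathsf D(\lambda/q)-\mathsf B(\lambda)\mathsf C(\lambda/q)$ is a scalar even Laurent polynomial. Its extreme terms are $a_\pm d_\pm(\lambda^2/q)^{\pm N}$, and its zeros are given by
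\begin{equation}\label{mu}
\mu_{n,+}^2=-\frac{q\,\mathbbm a_n\beta_n}{\alpha_n\mathbbm b_n},\qquad
\mu_{n,-}^2=-\frac{q\,\mathbbm c_n\beta_n}{\alpha_n\mathbbm d_n}.
\end{equation}
The averages $\mathcal A(\lambda^p)=\prod_{h=1}^p\mathsf A(q^h\lambda)$, and likewise $\mathcal B,\mathcal C,\mathcal D$, are scalars. By \cite{Ta} and \cite[Proposition 1]{GN}, they are the entries of
\begin{equation}\label{aver}
\mathcal M=\mathcal L_N\cdots\mathcal L_1,\qquad
\mathcal L_n(\Lambda)=\begin{pmatrix}\Lambda\alpha_n^p-\beta_n^p/\Lambda&q^{p/2}(\mathbbm a_n^p+\mathbbm b_n^p)\\
q^{p/2}(\mathbbm c_n^p+\mathbbm d_n^p)&\gamma_n^p/\Lambda-\Lambda\delta_n^p\end{pmatrix}.
\end{equation}
We put $\mathcal T=\operatorname{tr}\mathcal M$, and note that $\det\mathcal M(\lambda^p)=\prod_{h=1}^p\qd(q^h\lambda)$.

\subsection{SOV-representations}

For any number $G$ of variables we write
\begin{equation}\label{vdm}
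\Delta=\prod_{i<l}s(\eta_l/\eta_i)=\det\big(\eta_i^{2k-G-1}\big)_{i,k=1}^G,\qquad
C_i=\prod_{l\ne i}s(\eta_i/\eta_l).
\end{equation}
Then $\Delta/C_i$ is $(-1)^{G-i}$ times the $\Delta$ of the other variables. In particular it does not depend on $\eta_i$. Unless stated otherwise $G=g$, and $\Pi=\eta_1\cdots\eta_g$.

Write $\mathcal B(\Lambda)=\kappa^p\prod_{i=1}^gs(\Lambda/Z_i)$. Let $\Gamma_i=\{\eta:\eta^p=Z_i\}$ and $\Gamma=\Gamma_1\times\dots\times\Gamma_g$. On each $\Gamma_i$ take functions $\ta,\td$ such that
\begin{equation}\label{ad}
\ta(\eta)\td(\eta/q)=\qd(\eta),\qquad \prod_{\Gamma_i}\ta=\mathcal A(Z_i),\qquad\prod_{\Gamma_i}\td=\mathcal D(Z_i).
\end{equation}
Let $T_i$ be the shift $\eta_i\to q\eta_i$ acting on functions, and put $\sa_i=\ta(\eta_i)T_i^{-1}$ and $\sd_i=\td(\eta_i)T_i$.

We say that a representation \emph{admits SOV} if the $Z_i^2$ are distinct and each $\mathcal H_\theta$ can be identified with the functions on $\Gamma$ as follows. The operator $\mathsf B(\lambda):\mathcal H_\theta\to\mathcal H_{\theta/q}$ is multiplication by $\kappa\,b(\lambda)$, where $b(\lambda)=\prod_is(\lambda/\eta_i)$, and on $\mathcal H_\theta$
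\begin{equation}\label{sov}
\begin{aligned}
\mathsf A(\lambda)&=b(\lambda)\Big[\sum_i\frac{1}{s(\lambda/\eta_i)C_i}\,\sa_i+\lambda a_+\theta\,\Pi+\frac{\epsilon a_-}{\lambda\theta\,\Pi}\Big],\\
\mathsf D(\lambda)&=b(\lambda)\Big[\sum_i\frac{1}{s(\lambda/\eta_i)C_i}\,\sd_i+\frac{\lambda d_+\Pi}{\theta}+\frac{\epsilon d_-\theta}{\lambda\,\Pi}\Big].
\end{aligned}
\end{equation}
Generic representations admit SOV. This is \cite[Theorem 1]{GN} and the formulae following it, written in the eigenspaces of $\Theta$. Our $\kappa$ is the constant $\eta_N^{(0)}$ of \cite{GN,GMN}.

\subsection{SOV-characterization of the spectrum}

Let $t(\lambda)$ be an eigenvalue of $\tau_2$ on $\mathcal H_\theta$. By \cite{GN} and \cite[Sections 2.4 and 4.1]{GMN}, the equations
\begin{align}
t(\eta)Q(\eta)&=\ta(\eta)Q(\eta/q)+\td(\eta)Q(q\eta),\label{BR}\\
t(\eta)\bar Q(\eta)&=\ta(q\eta)\bar Q(q\eta)+\td(\eta/q)\bar Q(\eta/q)\label{BL}
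\end{align}
have non-zero solutions $Q_i,\bar Q_i$ on each $\Gamma_i$, and the right and left eigenstates are
\begin{equation}\label{states}
|t\rangle=\prod_iQ_i(\eta_i),\qquad
\langle t|\psi\rangle=\sum_{\eta\in\Gamma}\Delta\prod_i\bar Q_i(\eta_i)\,\psi(\eta)\quad(\psi\in\mathcal H_\theta).
\end{equation}
The form $\langle t|$ vanishes on the other eigenspaces of $\Theta$. Both eigenvalue equations follow from (\ref{sov}) by Lagrange interpolation. For the left one, first sum by parts, using that $b(\lambda)\Delta/(s(\lambda/\eta_i)C_i)$ does not depend on $\eta_i$.

Consider (\ref{BR}) on any orbit $\lambda q^{\mathbb Z}$, with $\ta(\eta)\td(\eta/q)=\qd(\eta)$, and put $w=\prod\ta$ and $\tilde w=\prod\td$. The determinant of this $p\times p$ system is $\mathcal P_t(\lambda^p)-w-\tilde w$, where the Laurent polynomial $\mathcal P_t$ depends only on $t$ and $\qd$. Every eigenvalue satisfies the functional equation \cite[Theorem 2.2]{GMN}
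\begin{equation}\label{fe}
\mathcal P_t=\mathcal T .
\end{equation}
If $w\tilde w\ne0$ and $w\ne\tilde w$, the solution on the orbit is unique up to a factor. Indeed, the Wronskian of two solutions is multiplied by $w/\tilde w$ after one period.

Generically there are $p^N$ distinct eigenvalues. It is enough to see this in the limit $\mathbbm c_n,\mathbbm d_n,\gamma_n,\delta_n\to0$, where $\tau_2=\prod_n(\lambda\alpha_n\sv_n-\lambda^{-1}\beta_n\sv_n^{-1})$.

\section{Decomposition of the identity in the transfer matrix eigenbasis}

\subsection{Isospectral families}

Fix a generic representation. We call $\mathcal T,\qd,a_\pm,d_\pm$ and $\kappa$ its \emph{spectral data}, and consider the curve
\[
\mathcal S=\{(\lambda,w)\in\mathbb C^*\times\mathbb C:\ w^2-\mathcal T(\lambda^p)\,w+\det\mathcal M(\lambda^p)=0\}.
\]
For $P=(\lambda,w)\in\mathcal S$, let $\tilde P=(\lambda,\tilde w)$ be the point on the other sheet. Choose $\lambda_i\in\Gamma_i$. The $i$-th separate variable is then described by the point $P_i=(\lambda_i,w_i)$ of $\mathcal S$, with $w_i=\mathcal A(Z_i)$.

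\begin{lemma}\label{Lfam}
The curve $\mathcal S$ is irreducible. Every point of $\mathcal S^g$ close to $(P_1,\dots,P_g)$ comes from a nearby representation with the same spectral data and the same $\alpha_1,\delta_1$.
\end{lemma}

\begin{proof}
The matrices with the degrees and parities of $\mathcal M$ form a space of dimension $4N+2$. At $\Lambda=\mu_{1,\pm}^p$, the matrices $\mathcal L_1$ and $\mathcal M$ have the same kernel. Each row of $\mathcal L_1$ has three coefficients. So $\mathcal M$ determines $\mathcal L_1$ up to finitely many choices and two row factors. Iterating, the generic fibre of the map from the parameters to $\mathcal M$ has dimension at most $2(N-1)$. Since $6N-2(N-1)=4N+2$, this map is a submersion at generic points. In particular $(\mathcal A-\mathcal D)^2+4\mathcal B\mathcal C$ generically has simple zeros, so $\mathcal S$ is irreducible.

Given nearby points $P_i$, define $\mathcal B$ by its zeros and by $\kappa$. Define $\mathcal A$ by $\mathcal A(Z_i)=w_i$ and by its extreme coefficients $a_\pm^p$. Put $\mathcal D=\mathcal T-\mathcal A$ and $\mathcal C=(\mathcal A\mathcal D-\det\mathcal M)/\mathcal B$, which is a Laurent polynomial because $P_i\in\mathcal S$. By the submersion property, this matrix comes from nearby parameters. The fixed averages leave finitely many choices for $\qd,a_\pm,d_\pm$, so these are unchanged. Finally, we restore $\alpha_1,\delta_1$ by rescaling the rows of $\mathsf L_1$ and, inversely, the columns of $\mathsf L_2$.
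\end{proof}

For $P=(\lambda,w)\in\mathcal S$, choose the gauge in which $\ta(\lambda)=w$ and $\ta=1$ on the rest of $\lambda q^{\mathbb Z}$. By (\ref{fe}), for each eigenvalue $t$ the equations (\ref{BR}) and (\ref{BL}) have non-zero solutions on this orbit which are rational in $P$. The eigenvalues are therefore constant along the family. The operators (\ref{sov}) and the states (\ref{states}) become rational functions on $\mathcal S^g$.

As $\mathcal S^g$ is irreducible, \emph{every rational identity valid in the family holds on all of $\mathcal S^g$}. A different choice of gauge, or of normalization of $Q_i,\bar Q_i$, multiplies a form factor by a product of functions of one point $P_i$ each.

\subsection{Norms of the eigenstates}

\begin{proposition}\label{Pnorm}
For each eigenvalue $t$ there are a constant $J_t\ne0$ and a non-zero rational function $\nu_t$ on $\mathcal S$ such that
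\begin{equation}\label{norm}
\langle t|t\rangle=J_t\prod_i\nu_t(P_i)\prod_{i<l}s(Z_l/Z_i).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{vdm}) and (\ref{states}), $\langle t|t\rangle$ is the determinant of the sums $\sum_{\eta\in\Gamma_i}\eta^{2k-N}\bar Q_i(\eta)Q_i(\eta)$, $1\le i,k\le g$. The system (\ref{BR}) has corank one, so its adjugate is proportional to $Q_i\otimes\bar Q_i$. Thus $\bar Q_i(\eta)Q_i(\eta)=\nu_t(P_i)\,c_t(\eta)$, where $c_t(\eta)$ is the diagonal cofactor.

This cofactor is a tridiagonal determinant of size $p-1$, so it involves only $t$ and $\qd$. It is an even Laurent polynomial of degree at most $(p-1)N$. Hence $\sum_{\eta\in\Gamma_i}\eta^{2k-N}c_t(\eta)$ is a combination, with constant coefficients, of the $Z_i^{2l-N}$, $1\le l\le g$. This gives (\ref{norm}), with $J_t$ the determinant of these coefficients. Since the eigenvalues are distinct, $\langle t|t\rangle\ne0$ in the initial representation, so $J_t\ne0$.
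\end{proof}

Wherever the norms are finite and non-zero, we have $\mathbb I=\sum_t|t\rangle\langle t|/\langle t|t\rangle$. The map
\begin{equation}\label{mat}
O\longmapsto[O],\qquad[O]_{t,t'}=\frac{\langle t|O|t'\rangle}{\langle t|t\rangle},
\end{equation}
is then an isomorphism of algebras.

\section{Representation of local operators by separate variables}

Suppose $\mathcal B(\mu^p)\ne0$. By (\ref{sov}), the operator $\phi(\mu)=\mathsf B(\mu)^{-1}\mathsf A(\mu)$ maps $\mathcal H_\theta$ to $\mathcal H_{q\theta}$ and acts as $\kappa^{-1}\mathcal E_\mu(\theta)$, where
\begin{equation}\label{E}
\mathcal E_\mu(\theta)=\mathsf E_\mu+\mu a_+\theta\,\Pi+\frac{\epsilon a_-}{\mu\theta\,\Pi},\qquad
\mathsf E_\mu=\sum_i\frac1{s(\mu/\eta_i)C_i}\,\sa_i .
\end{equation}
We drop the index of the first site and put $\phi_\pm=\phi(\mu_\pm)$. In this section the representation is generic. In particular $\mu_+^{2p}\ne\mu_-^{2p}$.

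\subsection{Reconstruction of the operators of one site}

The vanishing of the quantum determinant of $\mathsf L$ at $\mu_\pm$ reads $\mathsf L_{21}=\mathsf L_{22}(\mu_\pm)\mathsf L_{12}^{-1}\mathsf L_{11}(\mu_\pm)$. So the first column of $\mathsf M(\mu_\pm)$ is the second column multiplied on the right by $\mathsf L_{12}^{-1}\mathsf L_{11}(\mu_\pm)$. This gives Oota's formula \cite{Oo}:
\begin{equation}\label{oota}
\phi_\pm=\mu_\pm^{-1}m_0+\mu_\pm m_1,\qquad m_0=-\beta\,\mathsf L_{12}^{-1}\sv^{-1},\quad m_1=\alpha\,\mathsf L_{12}^{-1}\sv .
\end{equation}
By (\ref{mu}) and the Weyl relation,
\begin{equation}\label{phiu}
\phi_+=-\frac{q^{1/2}\beta}{\mathbbm b\,\mu_+}\,\su^{-1},\qquad m_1m_0=q^2m_0m_1,\qquad
m_0^p=-\frac{\beta^p}{\mathcal L_{12}},\qquad m_1^p=\frac{\alpha^p}{\mathcal L_{12}} .
\end{equation}
Therefore $\Phi_\pm:=\phi_\pm^p=\mu_\pm^{-p}m_0^p+\mu_\pm^pm_1^p$ is the scalar $\mathcal L_{11}(\mu_\pm^p)/\mathcal L_{12}=\mathcal A(\mu_\pm^p)/\mathcal B(\mu_\pm^p)$. Interpolation of $\mathcal A$ gives
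\begin{equation}\label{Phi}
\kappa^p\,\Phi_\pm=\sum_i\frac{w_i}{s(\mu_\pm^p/Z_i)\prod_{l\ne i}s(Z_i/Z_l)}+(\mu_\pm a_+\Pi)^p+\epsilon\Big(\frac{a_-}{\mu_\pm\Pi}\Big)^p .
\end{equation}
Along the family of Lemma \ref{Lfam}, the numbers $\alpha,\delta,\mu_\pm$ are fixed. By (\ref{mu}) and (\ref{phiu}), \emph{all the parameters of the first site are then algebraic functions of $\Phi_+$ and $\Phi_-$}.

On all of $\mathcal S^g$ we define $\phi_\pm$ by (\ref{E}), and $m_0,m_1$ by the first equation of (\ref{oota}). The relations $m_1m_0=q^2m_0m_1$ and $\phi_\pm^p=\Phi_\pm$ remain true, and $m_0^p,m_1^p$ remain scalars.

\subsection{A basis of local operators}

\begin{lemma}\label{Lbasis}
Consider a point of $\mathcal S^g$ where the $w_i$ are non-zero, the $Z_i^2$ are distinct from each other and from $\mu_\pm^{2p}$, and $(\Phi_+,\Phi_-)\ne(0,0)$. At this point the $p^2$ operators $\phi_+^j\phi_-^k$, $0\le j,k<p$, are linearly independent. In particular, in the family they form a basis of the operators of the first site.
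\end{lemma}

\begin{proof}
We first work in the abstract algebra with the single relation $m_1m_0=q^2m_0m_1$. Put $\omega=m_0^{-1}m_1$ and $n=j+k$. Up to a non-zero constant,
\[
\phi_+^j\phi_-^k=m_0^n\prod_{h=k}^{n-1}(1+\mu_+^2q^{2h}\omega)\prod_{h=0}^{k-1}(1+\mu_-^2q^{2h}\omega).
\]
For fixed $n$, these $n+1$ elements are independent. Indeed, in a linear relation take the smallest $k$ that occurs, divide by its second product, and evaluate at the zero of $1+\mu_-^2q^{2k}\omega$. Only that term survives, and it is non-zero because $\mu_+^{2p}\ne\mu_-^{2p}$.

So the $\phi_+^j\phi_-^k$ with $j,k\ge0$ form a basis of the algebra. Those with $j,k<p$ form a basis over $\mathbb C[\phi_+^p,\phi_-^p]=\mathbb C[m_0^p,m_1^p]$, and so do the $m_0^jm_1^k$ with $j,k<p$. It is thus enough to show that the latter are independent at the given point.

One of the scalars $m_0^p,m_1^p$ is non-zero. We treat $m_1^p\ne0$, the other case being symmetric. Monomials with different values of $n=j+k$ modulo $p$ shift $\theta$ differently. For fixed $n$ modulo $p$, they are proportional to $(m_0m_1^{-1})^jm_1^n$, $0\le j<p$. So we need the minimal polynomial of $m_0m_1^{-1}$ to have degree $p$.

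If $m_0^p\ne0$, this holds because the spectrum of $m_0m_1^{-1}$ is non-zero and invariant under multiplication by $q^2$. If $m_0^p=0$, we need $m_0^{p-1}\ne0$. By (\ref{E}), the coefficients of $C_1^{-1}\sa_1$ in $\kappa m_0$ and $\kappa m_1$ are
\[
\frac{\mu_+^2\mu_-^2\,\eta_1}{(\mu_+^2-\eta_1^2)(\mu_-^2-\eta_1^2)}\qquad\text{and}\qquad
\frac{-\eta_1^3}{(\mu_+^2-\eta_1^2)(\mu_-^2-\eta_1^2)},
\]
and neither vanishes. The shift $T_1^{1-p}$ arises in exactly one way in $m_0^{p-1}$, so its coefficient is non-zero.
\end{proof}

\section{Form factors of local operators}

\subsection{Form factors of the powers of $\phi_\pm$}

In this subsection the representation is any one that admits SOV and has $a_+^p\ne d_+^p$. We let $\mu$ be any zero of $\qd$ with $\mathcal B(\mu^p)\ne0$.

Fix $1\le r\le p-1$. Let $\langle t|$ be a left eigenstate on $\mathcal H_\theta$, with factors $\bar Q_i$. Let $|t'\rangle$ be a right eigenstate in $\mathcal H_{\theta'}$, with factors $Q_i$. The form factor of $\phi(\mu)^r$ vanishes unless $\theta=q^r\theta'$, which we assume. The numbers
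\[
\rho_j=a_+\theta'q^j-d_+(\theta'q^j)^{-1}
\]
are all non-zero.

We introduce an $N$-th variable $\eta_N=x$, which is formal. Rational functions of $x$ are expanded in $\mathbb C((x^{-1}))$. For this variable we put
\[
\ta(x)=a_+\theta'x^N,\qquad\td(x)=\qd(qx)/\ta(qx)=d_+\theta'^{-1}x^N+\cdots .
\]
There are unique Laurent polynomials
\begin{equation}\label{formal}
Q_N(x)=1+\sum_{j=1}^{r-1}Q^{(j)}x^{-2j},\qquad
\bar Q_N(x)=x^{r-N}\Big(1+\sum_{j=1}^{r-1}\bar Q^{(j)}x^{-2j}\Big)
\end{equation}
such that $Q_N$ solves (\ref{BR}) for $t'$ up to $O(x^{N-2r})$, and $\bar Q_N$ solves (\ref{BL}) for $t$ up to $O(x^{-r})$. Indeed, the leading terms agree by the values of $t_+'$ and $t_+$. The following ones give triangular systems with the non-zero diagonal coefficients $s(q^j)\rho_j$ and $-s(q^j)\rho_{r-j}$.

For $i\le g$, let $\Sigma_i$ denote the sum over $\Gamma_i$. Let $\Sigma_N$ denote the constant term in $x$.

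\begin{theorem}\label{T1}
With these notations,
\begin{equation}\label{main}
\langle t|\big(\mathsf B(\mu)^{-1}\mathsf A(\mu)\big)^r|t'\rangle=\frac{\rho_1\cdots\rho_{r-1}}{(\kappa\mu)^r}\,\det\nolimits_N\mathcal U^{(r)}(\mu),
\end{equation}
where, for $1\le i\le N$ and $1\le k\le N-1$,
\begin{align*}
\mathcal U^{(r)}_{i,k}&=\Sigma_i\ \eta_i^{\,r+2k-N}\,\bar Q_i(\eta_i)Q_i(\eta_i),\\
\mathcal U^{(r)}_{i,N}&=\Sigma_i\ \eta_i^{\,r}\,\bar Q_i(\eta_i)\Big[\frac{\mu^2\,\ta(\eta_i)}{\eta_i^2-\mu^2}\,Q_i(\eta_i/q)+\frac{a_-}{\theta'\eta_i^N}\,Q_i(\eta_i)\Big].
\end{align*}
\end{theorem}

For $r=1$ the last row is $(0,\dots,0,1,\mu^2a_+\theta')$. Expanding along it gives the $(N-1)\times(N-1)$ determinant of \cite{GMN}, in our conventions.

For the proof we use functions on $\Gamma$ with values in $\mathbb C((x^{-1}))$. Let $\hat\Delta$ and $\hat C_i$ be the quantities (\ref{vdm}) for $G=N$, and let $K=x\Pi$. Put $f_1(z)=\mu^2/(\mu^2-z^2)$ and $f_2=1-f_1=-\mu^{-2}z^2f_1$, and define
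\[
E_j=\sum_{i=1}^N\frac{f_j(\eta_i)}{\hat C_i}\,\sa_i\quad(j=1,2),\qquad F=\sum_{i=1}^N\frac1{\hat C_i}\,\sd_i .
\]
For $y,z\in\mathbb C^*$ let
\[
X(z)=E_1-\frac{a_-d_-}{z}K^{-1},\qquad Y(y)=E_2-\frac{a_+d_+}{y}K,\qquad V(y,z)=F-yK-zK^{-1}.
\]

\begin{lemma}\label{Lalg}
The following relations hold:
\begin{gather*}
X(qz)\,V(y,z)=V(y/q,qz)\,X(z),\qquad Y(y/q)\,V(y,z)=V(y/q,qz)\,Y(y),\\
X(qz)\,Y(y)=q^{-2}\,Y(y/q)\,X(z).
\end{gather*}
\end{lemma}

\begin{proof}
Clearly $KE_j=qE_jK$ and $FK=qKF$. With these, the three relations expand respectively to
\[
[F,E_1]=-s(q)\,a_-d_-K^{-2},\qquad[F,E_2]=s(q)\,a_+d_+K^2,\qquad qE_1E_2=q^{-1}E_2E_1 .
\]
In $[F,E_j]$ the terms $\sa_i\sd_l$ with $i\ne l$ cancel. Since $\sa_i\sd_i=\qd(\eta_i)$ and $\sd_i\sa_i=\qd(q\eta_i)$, there remains
\[
\sum_{i=1}^N\frac1{\hat C_i}\Big[\frac{(f_j\qd)(q\eta_i)}{\prod_{l\ne i}s(q\eta_i/\eta_l)}-\frac{(f_j\qd)(\eta_i)}{\prod_{l\ne i}s(q^{-1}\eta_i/\eta_l)}\Big].
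\]
This is $s(q)$ times the sum of the residues, at $\pm\eta_i$ and $\pm q\eta_i$, of $H(z)\,dz/z$, where
\[
H(z)=\frac{f_j(z)\qd(z)}{\prod_{l=1}^Ns(z/\eta_l)\,s(q^{-1}z/\eta_l)} .
\]
Because $\qd(\pm\mu)=0$, there is no other pole in $\mathbb C^*$. So the sum of residues is $H(\infty)-H(0)=f_j(\infty)a_+d_+K^2-f_j(0)a_-d_-K^{-2}$, as required.

In $qE_1E_2-q^{-1}E_2E_1$ the terms $\sa_i^2$ cancel. For $i\ne l$, consider the term with $\sa_i$ from the left factor and $\sa_l$ from the right one. It is an expression symmetric in $i,l$, multiplied by
\[
\frac{q\eta_l^2-q^{-1}\eta_i^2}{s(\eta_i/\eta_l)\,s(q\eta_l/\eta_i)}=\frac{\eta_i\eta_l}{s(\eta_i/\eta_l)} .
\]
This factor is antisymmetric, so these terms cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $y=a_+\theta'$ and $z=\epsilon d_-\theta'$. Write $X,Y,V$ for $X(z),Y(y),V(y,z)$, and put
\[
U=X+Y,\qquad\Psi=\prod_{i=1}^NQ_i(\eta_i),\qquad
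\ell(\psi)=\Sigma_1\cdots\Sigma_N\ \hat\Delta\prod_{i=1}^N\bar Q_i(\eta_i)\,K^r\psi .
\]
The leading term of $\hat\Delta\,\bar Q_NK^r$ is $x^{2r-1}\Pi^{r-1}\Delta$. In particular $\ell$ vanishes on $O(x^{-2r})$.

\emph{Step 1: the Baxter equations.} The residue theorem gives $\sum_{i=1}^Nt(\eta_i)/\hat C_i=t_+K+\epsilon t_-K^{-1}$, and likewise for $t'$. By the definitions, and since $\theta=q^r\theta'$,
\begin{align*}
U+V&=E_1+E_2+F-t_+'K-\epsilon t_-'K^{-1},\\
K^r(q^{-r}U+q^rV)&=(E_1+E_2+F-t_+K-\epsilon t_-K^{-1})K^r .
\end{align*}
Apply the first operator to $\Psi$ and use (\ref{BR}). Only the error of $Q_N$, divided by $\hat C_N$, remains. In the second identity, sum by parts in each variable, which is possible because $\hat\Delta/\hat C_i$ does not depend on $\eta_i$. By (\ref{BL}), only the error of $\bar Q_N$ remains. We obtain
\begin{equation}\label{ward}
(U+V)\Psi=O(x^{1-2r}),\qquad\ell\big((U+q^{2r}V)\psi\big)=0\quad\text{for }\psi=O(x^{-1}).
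\end{equation}

\emph{Step 2: leading terms.} If $\psi$ does not depend on $x$, then
\begin{equation}\label{lead}
\begin{aligned}
X(x^m\psi)&=-\mu\,x^{m-1}\Big[\mathsf E_\mu+\mu a_+\theta'q^{-m}\Pi+\frac{\epsilon a_-}{\mu\theta'\Pi}\Big]\psi+O(x^{m-3}),\\
Y(x^m\psi)&=x^{m+1}\big(a_+\theta'q^{-m}-d_+/\theta'\big)\Pi\,\psi+O(x^{m-1}).
\end{aligned}
\end{equation}
Since $a_+^p\ne d_+^p$, the operator $Y$ is invertible, and so is $Y(y/q)$. The operators
\[
\zeta=Y^{-1}X,\qquad\zeta'=Y(y/q)^{-1}X(qz)
\]
lower the degree in $x$ by at least two. Using $\mathsf E_\mu\Pi^{-j}=q^j\Pi^{-j}\mathsf E_\mu$, we get from (\ref{lead}), by induction on $j$,
\[
X\zeta^j\Psi=\frac{(-\mu)^{j+1}}{\rho_1\cdots\rho_j}\,x^{-2j-1}\,\Pi^{-j}\,\mathcal E_\mu(q^j\theta')\cdots\mathcal E_\mu(\theta')|t'\rangle+O(x^{-2j-3}).
\]
For $j=r-1$, only this leading term contributes to $\ell$. Hence
\begin{equation}\label{top}
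\ell(X\zeta^{r-1}\Psi)=\frac{(-\kappa\mu)^r}{\rho_1\cdots\rho_{r-1}}\,\langle t|\phi(\mu)^r|t'\rangle .
\end{equation}

\emph{Step 3: lowering the exponent.} The first two relations of Lemma \ref{Lalg} give $X(qz)V=V(y/q,qz)Y\zeta=Y(y/q)V\zeta$, that is, $\zeta'V=V\zeta$. The third gives $\zeta'Y=q^{-2}X=q^{-2}Y\zeta$. Multiplying on the right by $\zeta$ gives $\zeta'X=q^{-2}X\zeta$, so $\zeta'U=q^{-2}U\zeta$. For $1\le k\le r-1$, the two parts of (\ref{ward}) now yield
\[
0=\ell\big(\zeta'^{\,k}(U+V)\Psi\big)=\ell\big((q^{-2k}U+V)\zeta^k\Psi\big)=(q^{-2k}-q^{-2r})\,\ell(U\zeta^k\Psi).
\]
The numerical factor is non-zero, and $U\zeta^k=X\zeta^k+X\zeta^{k-1}$. Therefore
\begin{equation}\label{down}
\ell(X\zeta^{r-1}\Psi)=(-1)^{r-1}\ell(X\Psi).
\end{equation}

\emph{Step 4: the determinant.} Consider the $N\times N$ determinants whose first $N-1$ columns are $\eta_i^{2k-N}Q_i(\eta_i)$. By (\ref{vdm}), the last column $f_1(\eta_i)\ta(\eta_i)Q_i(\eta_i/q)$ gives $\hat\Delta E_1\Psi$. The last column $\eta_i^{-N}Q_i(\eta_i)$ gives $\epsilon\hat\Delta K^{-1}\Psi$. Since $X=E_1-\epsilon a_-\theta'^{-1}K^{-1}$, linearity in the rows gives $\ell(X\Psi)=-\det\mathcal U^{(r)}(\mu)$. With (\ref{top}) and (\ref{down}), this proves (\ref{main}).
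\end{proof}

\subsection{Classification of the operators with separated form factors}

We return to a generic representation and to its isospectral family. A function of $(P_1,\dots,P_g)$ is called \emph{separated} if it is a finite sum of products $h_1(P_1)\cdots h_g(P_g)$ of algebraic functions of one point.

Any finite sum of determinants, of any sizes, is separated as soon as each entry is an algebraic function of at most one $P_i$. The entries may depend in any way on the spectral data and on the two eigenvalues. The scalar products of eigenstates, the formula of \cite[Proposition 7.1]{GMN} at the first site, and (\ref{main}) are all of this kind.

A \emph{site operator} is an operator of the first site whose matrix elements are algebraic functions of the parameters of this site. Thus a prefactor such as the one in (\ref{phiu}) can be absorbed in the operator. By Section 4, along the family a site operator has a unique expansion
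\begin{equation}\label{expand}
O=\sum_{j,k=0}^{p-1}f_{jk}(\Phi_+,\Phi_-)\,\phi_+^j\phi_-^k
\end{equation}
with algebraic functions $f_{jk}$.

\begin{theorem}\label{T2}
Let $N\ge5$. If all the form factors $\langle t|O|t'\rangle$ of a site operator $O$ are separated, then $f_{jk}=0$ whenever $j\ge1$ and $k\ge1$. Consequently, the site operators with separated form factors span exactly the space of dimension $2p-1$ with basis
\[
1,\qquad\phi_+^r,\qquad\phi_-^r\qquad(1\le r\le p-1).
\]
\end{theorem}

The second assertion follows from the first, together with Theorem \ref{T1} and Proposition \ref{Pnorm}. For the first, we begin with the simplest mixed monomial.

\begin{lemma}\label{Lpole}
For some pair $t,t'$, the function $\langle t|\phi_+\phi_-|t'\rangle$ has a pole along the irreducible hypersurface $P_2=\tilde P_1$ of $\mathcal S^g$.
\end{lemma}

\begin{proof}
Take $\theta=q^2\theta'$. We work near a generic point of the hypersurface, where a local equation for it is $\varepsilon:=s(\lambda_2/\lambda_1)=0$. Since $\Delta/C_i$ is a Laurent polynomial, the only part of $\Delta\,\mathcal E_{\mu_+}(q\theta')\mathcal E_{\mu_-}(\theta')$ that can be singular is
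\begin{multline*}
\Delta\,\mathsf E_{\mu_+}\mathsf E_{\mu_-}=\sum_i\frac{\Delta}{C_i\,s(\mu_+/\eta_i)}\Big[\frac{1}{s(q\mu_-/\eta_i)\prod_{l\ne i}s(q^{-1}\eta_i/\eta_l)}\,\sa_i^2\\
+\sum_{l\ne i}\frac{1}{s(\mu_-/\eta_l)\,s(q\eta_l/\eta_i)\prod_{n\ne i,l}s(\eta_l/\eta_n)}\,\sa_i\sa_l\Big].
\end{multline*}
The last product divides $\Delta/C_i$. So the singular terms are those in $\sa_i^2$ and $\sa_i\sa_l$ with $\{i,l\}=\{1,2\}$, at the points of $\Gamma$ where $\eta_l\to\eta_i/q$.

Let $\Delta'$ be the $\Delta$ of $\eta_3,\dots,\eta_g$, and put $\varpi(z)=1/\big(s(\mu_+/z)\,s(q\mu_-/z)\big)$. We have $\Delta/C_1=-\Delta'\prod_{n\ge3}s(\eta_2/\eta_n)$. So the polar part at $(\eta_i,\eta_l)=(z,z/q)$ is, for $i=1$,
\[
\varepsilon^{-1}\Delta'\,\varpi(z)\,(\sa_i^2-\sa_i\sa_l).
\]
The same expression holds for $i=2$, because exchanging the two variables changes the signs of both $\Delta$ and $\varepsilon$.

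On these two orbits we pass to the gauge $\ta=1$, $\td(z)=\qd(qz)$. The solutions become quasi-periodic functions of $h\in\mathbb Z$, where $z=\lambda_1q^h$. Under $h\to h+p$, the function $Q_i$ is multiplied by $w_i^{-1}$ and $\bar Q_i$ by $w_i$. At $\varepsilon=0$ define
\[
W(z)=Q_1(z/q)Q_2(z)-Q_1(z)Q_2(z/q),\qquad\bar W(z)=\bar Q_1(qz)\bar Q_2(z)-\bar Q_1(z)\bar Q_2(qz).
\]
These Wronskians are non-zero because $w_1\ne w_2$. The polar terms with $i=1$ and $i=2$ add up to $\varepsilon^{-1}\Delta'\varpi(z)\bar W(z/q)W(z/q)$. The Baxter equations give $W(z)=\qd(qz)W(qz)$ and $\bar W(qz)=\qd(qz)\bar W(z)$, so $\bar WW$ is constant on the orbit. Hence
\begin{equation}\label{res}
\lim_{\varepsilon\to0}\varepsilon\,\kappa^2\langle t|\phi_+\phi_-|t'\rangle=\bar WW\cdot\sum_{h=1}^p\varpi(\lambda_1q^h)\cdot\sum_{\eta_3,\dots,\eta_g}\Delta'\prod_{i\ge3}\bar Q_i(\eta_i)Q_i(\eta_i).
\end{equation}

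The second factor is a non-zero function of $\lambda_1$. Indeed, exactly one of its terms has a pole at $\lambda_1=\mu_+$, since $\mu_+^{2p}\ne\mu_-^{2p}$.

The third factor depends only on $P_3,\dots,P_g$. At a generic point of $\mathcal S^g$ the vectors $|t'\rangle$ span $\mathcal H_{\theta'}$. So, as $t'$ varies, the products $\prod_{i\ge3}Q_i$ span the functions on $\Gamma_3\times\dots\times\Gamma_g$. The same holds for the products $\prod_{i\ge3}\bar Q_i$ as $t$ varies. As $\Delta'\ne0$, the third factor is non-zero for some pair $t,t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: a double collision.} Since $g\ge4$, we can choose a point of $\mathcal S^g$ with $P_2=\tilde P_1$ and $P_4=\tilde P_3$, and otherwise generic. Let $\mathcal N$ be a small polydisc around it, with coordinates $\lambda_1,\dots,\lambda_g$. It contains the hypersurfaces $H_1=\{\lambda_1=\lambda_2\}$ and $H_2=\{\lambda_3=\lambda_4\}$.

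As $\mathcal S$ is irreducible, we can continue the separated expressions of the $\langle t|O|t'\rangle$ to $\mathcal N$, moving each $P_i$ along its own path. Only finitely many functions of one point occur, so by genericity they are all holomorphic on $\mathcal N$. Likewise, the $\nu_t(P_i)$ have no zero or pole there. By (\ref{norm}), the matrix $[O]$ is holomorphic outside $H_1\cup H_2$, with at most simple poles on $H_1$ and $H_2$. By Theorem \ref{T1}, the same is true of the matrices $[\phi_\pm^r]$.

Put $\mathbf e(\lambda)=\big(1/s(\mu_+^p/\lambda^p),\,1/s(\mu_-^p/\lambda^p)\big)$. The direction of this vector is not constant, so $\mathbf e(\lambda_1)$ and $\mathbf e(\lambda_3)$ are independent. Define $\xi_1,\xi_2$ by
\begin{equation}\label{xi}
(\Phi_+,\Phi_-)=\xi_1\,\mathbf e(\lambda_1)+\xi_2\,\mathbf e(\lambda_3).
\end{equation}
By (\ref{Phi}), the left side is the sum of a holomorphic vector and of holomorphic multiples of $\mathbf e(\lambda_1)/(\lambda_1-\lambda_2)$ and $\mathbf e(\lambda_3)/(\lambda_3-\lambda_4)$. At the centre of $\mathcal N$, these two multiples are proportional to $w_1-w_2\ne0$ and $w_3-w_4\ne0$. After shrinking $\mathcal N$, we can therefore use $1/\xi_1$ and $1/\xi_2$ as coordinates in place of $\lambda_2$ and $\lambda_4$. Then $H_a=\{1/\xi_a=0\}$.

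Cramer's rule applied to (\ref{expand}) continues the $f_{jk}$ meromorphically along with $[O]$. The identities
\begin{equation}\label{wedge}
df_{jk}\wedge d\Phi_+\wedge d\Phi_-=0
\end{equation}
persist under this continuation. Outside $H_1\cup H_2$ the vector (\ref{xi}) does not vanish. So Lemma \ref{Lbasis} shows that the $f_{jk}$ are holomorphic on $\mathcal N\setminus(H_1\cup H_2)$.

\emph{Step 2: the mixed coefficients vanish on $H_1$ and $H_2$.} Near a generic point of $H_1$, both $\Phi_+$ and $\Phi_-$ have a pole of order exactly one. The matrices
\[
\mathsf n_\pm=[\phi_\pm]^{-1}=[\phi_\pm^{p-1}]/\Phi_\pm
\]
are therefore holomorphic there, and $\mathsf n_\pm^p=1/\Phi_\pm$ vanishes on $H_1$. By Lemma \ref{Lpole} and (\ref{norm}), the matrix
\[
[\phi_+\phi_-]=\Phi_+\Phi_-\,\mathsf n_+^{p-1}\mathsf n_-^{p-1}
\]
has a double pole on $H_1$. Hence $\mathsf n_+^{p-1}\mathsf n_-^{p-1}\ne0$ at a generic point of $H_1$.

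At such a point the $p^2$ matrices $\mathsf n_+^j\mathsf n_-^k$, $0\le j,k<p$, are linearly independent. To see this, take in a linear relation a term $(j,k)$ with non-zero coefficient and with $j+k$ minimal. Multiply the relation by $\mathsf n_+^{p-1-j}$ on the left and by $\mathsf n_-^{p-1-k}$ on the right. Every other term acquires a factor $\mathsf n_+^p$ or $\mathsf n_-^p$ and vanishes, which is a contradiction.

Since $[O]$ has at most a simple pole on $H_1$, so do its coefficients on the $\mathsf n_+^j\mathsf n_-^k$. For $j,k\ge1$, the coefficient of $\mathsf n_+^{p-j}\mathsf n_-^{p-k}$ is $\Phi_+\Phi_-f_{jk}$. So $f_{jk}$ vanishes on $H_1$. By the symmetry between the points $P_i$, the same argument applies to $H_2$. Thus, for $j,k\ge1$, the function $f=f_{jk}$ is holomorphic on $\mathcal N$ and vanishes on $H_1\cup H_2$.

\emph{Step 3: the mixed coefficients vanish identically.} Write $\mathbf e'(\lambda_1)=\sigma_1\mathbf e(\lambda_1)+\sigma_2\mathbf e(\lambda_3)$. Here $\sigma_2\ne0$, again because the direction of $\mathbf e$ is not constant. In the coordinates of Step 1, the vector field
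\[
\partial_{\lambda_1}-\xi_1\big(\sigma_1\partial_{\xi_1}+\sigma_2\partial_{\xi_2}\big)
\]
annihilates $\Phi_+$ and $\Phi_-$. Since $d\Phi_+\wedge d\Phi_-\ne0$, it also annihilates $f$ by (\ref{wedge}).

Suppose $f\ne0$, and write $f=\xi_1^{-n}f_0+O(\xi_1^{-n-1})$, where $f_0\ne0$ does not depend on $\xi_1$. The coefficient of $\xi_1^{1-n}$ in the differential equation gives $\partial_{\xi_2}f_0=0$. But $f_0$ vanishes at $\xi_2=\infty$, because $f$ vanishes on $H_2$. So $f_0=0$, a contradiction.
\end{proof}

\begin{corollary}\label{Cv}
Let $N\ge5$, let $h(\sv_1)$ be a non-scalar function of $\sv_1$, and let $c$ be any algebraic function of the parameters of the first site that is non-zero along the family. Then the form factors of $c\,h(\sv_1)$ are not all separated.
\end{corollary}

\begin{proof}
This operator commutes with $\Theta$, whereas $\phi_\pm^r$ multiplies $\theta$ by $q^r$. So the only elements of the space of Theorem \ref{T2} that commute with $\Theta$ are the scalars.
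\end{proof}

\noindent\textbf{Remark 1.} The obstruction consists of simple poles only. Insert the decomposition of the identity between $\phi_+^j$ and $\phi_-^k$, and use (\ref{norm}) and (\ref{main}). This shows that $\langle t|\phi_+^j\phi_-^k|t'\rangle\prod_{i<l}s(Z_l/Z_i)$ is always separated.

\medskip
\noindent\textbf{Remark 2.} A cyclic rotation of the Lax operators does not change $\tau_2$. Both theorems therefore hold at any site $n$, in the separate variables of $\mathsf L_{n-1}\cdots\mathsf L_1\mathsf L_N\cdots\mathsf L_n$.

\subsection{The chiral Potts model order parameters}

For parameters on a chiral Potts curve, the rotation of Remark 2 is realized as $\mathsf U_n\mathsf M\mathsf U_n^{-1}$, where the propagator $\mathsf U_n$ is a product of chiral Potts transfer matrices \cite[Proposition 5.2]{GMN}. All the sites can then be treated in the same separate variables.

\begin{corollary}
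Assume that such a representation satisfies the hypotheses of Theorem \ref{T1} with $\mu=\mu_{n,+}$. Assume that $\langle t|$ and $|t'\rangle$ are eigenstates of $\mathsf U_n$, with eigenvalues $\varphi_n$ and $\varphi_n'$. Then, for $1\le r\le p-1$ and $\theta=q^r\theta'$,
\begin{equation}\label{order}
\langle t|\su_n^{-r}|t'\rangle=\frac{\varphi_n}{\varphi_n'}\Big(\frac{-\mathbbm b_n}{q^{1/2}\beta_n\kappa}\Big)^r\rho_1\cdots\rho_{r-1}\,\det\nolimits_N\mathcal U^{(r)}(\mu_{n,+}).
\end{equation}
\end{corollary}

\begin{proof}
The first equation of (\ref{phiu}), multiplied on the left by $\mathsf B(\mu_+)$, holds for all parameters by continuity. Apply it to the rotated monodromy matrix, and then use (\ref{main}).
\end{proof}

Since $\su_n^{-r}=\su_n^{p-r}$, formula (\ref{order}) covers the operators of all the order parameters $\mathcal M_1,\dots,\mathcal M_{p-1}$, for arbitrary eigenstates. The case $r=1$, which corresponds to $\mathcal M_{p-1}$, is the one obtained in \cite{GMN}.

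\section{Conclusion and outlook}

\subsection{Conclusions}

The one-determinant formula of \cite{GMN} extends from $\phi_\pm$ to all their powers, at the price of one additional row and column, whatever the exponent. For generic chains with $N\ge5$ it extends to nothing else on the site. An operator with a non-zero component on any of the $(p-1)^2$ mixed monomials has form factors that are not separated, and $\sv_n$ is such an operator.

\subsection{Outlook}

Theorem \ref{T2} concerns formulae valid for general cyclic representations, in which the separate variables are decoupled and the parameters of the site enter through an overall factor. We have not obtained a closed formula of another kind for $\sv_n$, and the theorem does not exclude one. Such a formula could have entries that depend on two separate variables, as the residue (\ref{res}) suggests. It could also contain the parameters of the site inside the matrix, use a different separated basis, or rely on relations that hold only on the chiral Potts curves. Theorem \ref{T1} leaves out the resonant case $a_+^p=d_+^p$, and we have not studied the thermodynamic limit of (\ref{order}).

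\end{document}
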